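\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\df}[1]{{\bf #1}}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\bS{\mathbb S}
\def\cD{\mathcal D}\def\cC{\mathcal C}\def\cK{\mathcal K}
\def\ii{\mathrm i}\def\eps{\varepsilon}\def\NP{\mathrm{NP}_{\R}}
\def\proj{\operatorname{proj}_x}
\def\mco{\operatorname{co}^{\rm mat}}\def\oco{\operatorname{co}^{\rm oper}}

\begin{document}

\title[Projections of Free Semialgebraic Sets]{Characterizing the Projections and Convex Hulls of Free Semialgebraic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

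\begin{abstract}
Helton, Klep and McCullough asked which free sets are projections of free semialgebraic sets. This article gives an answer that is sharp up to a subpolynomial multiplicity, for a class of free sets containing all matrix convex sets. Such a set is a projection once each $n\times n$ tuple may be repeated $n^{\alpha+o(1)}$ times if and only if its first $n$ levels have a classical existential description of size $n^{2+2\alpha+o(1)}$. Polynomial multiplicity corresponds exactly to the class NP over the reals.

Projections of convex hulls are characterized exactly. Two matrix convex sets $\cC\subseteq\cK$ are the projections of the matrix and the operator convex hull of one archimedean free semialgebraic set if and only if $\cK$ is compact and $\cC$ is a countable union of semialgebraic sets defined over a finitely generated field. As an application, every compact convex subset of $\R^g$ is a linear image of an exposed face of one fixed set of quantum correlations.
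\end{abstract}

\maketitle

\section{Introduction}

Free real algebraic geometry studies inequalities $p(X)\succeq0$, where $p$ is a matrix polynomial in noncommuting variables and $X$ runs through tuples of self-adjoint matrices of all sizes. The solution set $\cD_p$ is a free semialgebraic set. In contrast with the Tarski--Seidenberg theorem, a coordinate projection of $\cD_p$ need not be of the same kind \cite{HM12}. Helton, Klep and McCullough \cite{HKM} asked which free sets do arise as projections, and noted that this is unknown even for convex sets. They also built semidefinite relaxations converging to the operator convex hull of $\cD_p$, and suggested that nothing better than an approximation may be available in general. This article answers their question up to a subpolynomial multiplicity, and determines exactly which sets are projections of the hulls.

We first describe the results informally. Call $\cD_p$ a lift of a free set $\Gamma$ if its projection lies in $\Gamma$ and contains, for each $X\in\Gamma$, a direct sum of copies of $X$. The number of copies needed for $n\times n$ tuples is the multiplicity of the lift. Thus multiplicity one means that $\Gamma$ is the projection of $\cD_p$. We assume that $\Gamma$ is divisible: it contains $X$ whenever it contains a direct sum of copies of $X$. Every matrix convex set is divisible.

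The first $n$ levels of $\Gamma$ form a subset $\Gamma[n]$ of a real vector space of dimension $O(n^2)$. Its complexity is the size of the shortest list of equations
\[
\xi=c,\qquad \xi+\xi'=\xi'',\qquad AB=C
\]
whose solution set projects onto it. The unknowns are real numbers, $A,B,C$ are square arrays of unknowns, and the constants $c$ come from one finite set. The lists for different $n$ need not be related in any other way. The main result, Theorem \ref{thm:main}, is that
\begin{quote}\it
$\Gamma$ has a lift of multiplicity at most $n^{\alpha+o(1)}$ if and only if $\Gamma[n]$ has complexity at most $n^{2+2\alpha+o(1)}$.
\end{quote}
In particular, a projection has complexity $O(n^2)$, and this evident necessary condition is sufficient if multiplicity $2^{O(\sqrt{\log n})}$ is allowed. We do not know whether that last factor can be removed. A lift of polynomial multiplicity exists exactly when $\Gamma$ is in the Blum--Shub--Smale class $\NP$. Some lift exists exactly when $\Gamma$ is a countable union of semialgebraic sets defined over a finitely generated field.

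Convex hulls do not see multiplicity, so for them the answer is exact. By Theorem \ref{thm:hull},
\begin{quote}\it
the projections of the matrix and the operator convex hull of an archimedean free semialgebraic set can be any matrix convex sets $\cC\subseteq\cK$ with $\cC$ such a countable union and $\cK$ compact, and no others.
\end{quote}
The theorem also identifies the pairs obtained from polynomials with rational coefficients. Hence the limits of the relaxations in \cite{HKM} have, after projection, no structure beyond compactness and matrix convexity.

\subsection{Context and Perspective}
Earlier work on these questions has mostly produced obstructions. Projections that are not free semialgebraic appear in \cite{HM12,HKM}. Alekseev, Netzer and Thom \cite{ANT} showed that both hulls can fail to be semialgebraic at the scalar level. Drescher, Netzer and Thom \cite{DNT} proved that it is undecidable whether a free formula holds in some matrix size, and obtained a partial projection theorem for linear separated variables; see also \cite{KT}. Herrmann and Ziegler \cite{HZ} related feasibility in matrix rings to real complexity classes. Undecidability theorems for operator inequalities are found in \cite{JNVWY,MNY,MSZ}. We know of no earlier characterization of the projections or of the projected hulls.

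Our statements are modeled on Fagin's theorem \cite{Fag}, its real version \cite{GM}, and Higman's embedding theorem \cite{Hig}. The countable unions above are the halting sets of real machines \cite{Mic}. Several tools are borrowed. The simulation of stack machines by iterated maps, with a real constant as advice, goes back to Moore \cite{Moo} and to Siegelmann and Sontag \cite{SS}. The sharp multiplicity bound uses Strassen's degeneration of matrix multiplication \cite{Str}, Bene\v s networks \cite{Ben} in the manner of proof checking \cite{PS}, and Goff's theorem on matrix functions that commute with their derivatives \cite{Gof}.

\subsection{Guide to the Paper}
\begin{itemize}
\item Section \ref{sec:def} has the definitions and two elementary encodings.
\item Section \ref{sec:lift} merges countably many systems of free equations into one.
\item Section \ref{sec:hull} characterizes the sets that have lifts, and the projected hulls.
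\item Section \ref{sec:mult} determines the multiplicity.
\item Section \ref{sec:ex} gives examples, including the one on quantum correlations.
\end{itemize}

\section{Free Sets and Free Systems}\label{sec:def}

\subsection{Free Sets and Their Hulls}
Let $\bS_n^g$ be the space of $g$-tuples of complex self-adjoint $n\times n$ matrices. A sequence $\Gamma=(\Gamma(n))_n$ with $\Gamma(n)\subseteq\bS^g_n$ is a \df{free set} if it is closed under direct sums and unitary conjugation. It is \df{matrix convex} if it is also closed under compressions $X\mapsto V^*XV$ by isometries. It is \df{compact} if its levels are closed and its tuples are uniformly bounded in norm.

For a symmetric matrix polynomial $p$ in free self-adjoint variables, $\cD_p$ is the set of matrix tuples with $p(X)\succeq0$, and $\cD_p^\infty$ is the set of such tuples of bounded operators on separable Hilbert spaces. The \df{matrix convex hull} $\mco\cD_p$ consists of the compressions of elements of $\cD_p$. The \df{operator convex hull} $\oco\cD_p$ consists of the finite-dimensional compressions of elements of $\cD_p^\infty$. The \df{quadratic module} of $p$ is the set of matrix polynomials $\sum s_j^*s_j+\sum f_j^*pf_j$, and $p$ is \df{archimedean} if this set contains $c-\sum x_j^2$ for some $c>0$, the sum being over all variables. When the variables are divided as $(x,y)$, we write $\proj$ for the map $(X,Y)\mapsto X$.

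We use three known facts.
\begin{enumerate}[(F1)]
\item If $\cK$ is closed and matrix convex and $X\notin\cK$, some affine linear pencil $\Lambda$ satisfies $\Lambda\succeq0$ on $\cK$ and $\Lambda(X)\not\succeq0$ \cite{EW}. If $\cK$ is compact, a small perturbation gives $\Lambda$ coefficients in $\Q(\ii)$ and makes $\Lambda\succeq\delta I$ on $\cK$ for some $\delta>0$.
\item If $p$ is archimedean, then $\oco\cD_p$ is compact \cite[\S5]{HKM}.
\item If $p$ is archimedean and a symmetric matrix polynomial $q$ satisfies $q\succeq\delta I$ on $\cD_p^\infty$ with $\delta>0$, then $q$ is in the quadratic module of $p$ (\cite{HM04}; see also \cite[\S2]{ANT}).
\end{enumerate}

\subsection{Lifts}
Write $X^{(m)}=X\otimes I_m$. A free set $\Gamma$ is \df{divisible} if $X^{(m)}\in\Gamma$ implies $X\in\Gamma$.

\begin{defn}
The set $\cD_p$ is a \df{lift} of the free set $\Gamma$ if $\proj\cD_p\subseteq\Gamma$ and each $X\in\Gamma$ has $X^{(m)}\in\proj\cD_p$ for some $m$. The lift has \df{multiplicity} $\mu(n)$ if one can take $m\le\mu(n)$ for all $X\in\Gamma(n)$.
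\end{defn}

Throughout, $\tau$ denotes a finite set of real numbers. We use the real and imaginary parts of the entries as coordinates on $\bS_n^g$. Call $\Gamma$ \df{countably semialgebraic} if there is one $\tau$ such that every $\Gamma(n)$ is a countable union of semialgebraic sets defined over $\Z[\tau]$.

A \df{piece} is a compact set $\{X\in\bS_n^g:\phi_1(X)\ge0,\dots,\phi_r(X)\ge0\}$ with the $\phi_l$ polynomials over $\Z[\tau]$. A semialgebraic set is a finite union of sets $\{\phi=0,\ \psi_1>0,\dots,\psi_r>0\}$, and such a set is the union over $k$ of the pieces $\{\pm\phi\ge0,\ k\psi_l\ge1,\ |X|^2\le k\}$. So a countably semialgebraic set is the union of a sequence of pieces.

\subsection{Free Systems}
A \df{free system} is a finite list of polynomial equations $q=0$ in the self-adjoint variables $x=(x_1,\dots,x_g)$, further variables $y$, and their adjoints. A \df{solution} is a tuple $(X,Y)$ of bounded operators satisfying the equations. We then say that $X$ \df{extends} to a solution. The solution is \df{contractive} if all its members are contractions. Splitting $y$ into real and imaginary parts identifies the matrix solutions with $\cD_p$ for $p=-\sum q^*q$.

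A polynomial is \df{over $\tau$} if it is written as a sum of products of \df{letters}: the imaginary unit $\ii$, elements of $\tau$, variables and their adjoints. Its \df{length} $|q|$ is the number of letters plus the number of summands. The length of a system is $1+\sum|q|$.

\begin{lem}\label{lem:piece}
For each piece $S\subseteq\bS_n^g$ there is a free system over $\tau$ with these properties. Each $X\in S$ extends to a solution in which $Y$ consists of contractions. If $(X,Y)$ is any solution, then $X$ satisfies every linear matrix inequality valid on $S$. In a matrix solution, $X$ is unitarily equivalent to a direct sum of elements of $S$.
\end{lem}

\begin{proof}
Take variables $e_{ab}$ and require them to be $n\times n$ matrix units with $\sum e_{aa}=1$. Put $\xi^i_{ab}=\sum_c e_{ca}x_ie_{bc}$. Require the $\xi^i_{ab}$ to commute with one another, and impose $\phi_l(\operatorname{Re}\xi,\operatorname{Im}\xi)=M^2w_l^*w_l$, with denominators cleared. Here $M$ is an integer with $\phi_l\le M^2$ on $S$. The first claim is clear. In any solution the space is $\C^n\otimes H$, and $X_i$ is a block matrix with commuting normal entries $\xi^i_{ab}$ whose joint spectrum lies in $S$. The spectral theorem gives the other claims.
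\end{proof}

\begin{lem}\label{lem:two}
For each free system $\Sigma$ over $\tau$ of length $L$ there are an integer $m=O(L)$ and a symmetric polynomial $h(x,w,v)$ over $\tau$ of length $(2L)^{O(1)}$, with just two further variables, such that:
\begin{enumerate}[\rm(1)]
\item if $h(X,W,V)=0$, then $X$ extends to a solution of $\Sigma$;
\item if $X$ extends to a (contractive) solution of $\Sigma$, then $X^{(m)}$ extends to a (contractive) zero of $h$.
\end{enumerate}
\end{lem}

\begin{proof}
By naming initial subwords with new variables, make all equations quadratic. Let $y_0,\dots,y_{m-1}$ be the resulting further variables. Put $e_{ab}=v^a(1-vv^*)v^{*b}$, substitute $\sum_{c<m}e_{ca}we_{ac}$ for $y_a$, and let $h=\sum q^*q$. Then (1) is immediate. For (2), let $V$ be the nilpotent shift on $\C^m$, so that the $e_{ab}$ become the matrix units $E_{ab}$, and let $W=\sum Y_a\otimes E_{aa}$. The expression substituted for $y_a$ takes the value $Y_a^{(m)}$.
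\end{proof}

\section{Construction of the Lift}\label{sec:lift}

In this section $\Sigma_1,\Sigma_2,\dots$ are free systems over one set $\tau$, of lengths $L_1,L_2,\dots$, and $\Gamma$ is a free set containing every matrix tuple that extends to a solution of some $\Sigma_k$.

\begin{prop}\label{prop:path}
There is a free system $\Sigma$ such that:
\begin{enumerate}[\rm(a)]
\item every matrix tuple that extends to a solution of $\Sigma$ lies in $\Gamma$;
\item if $X$ extends to a solution of $\Sigma_k$, then $X^{(m)}$ extends to a solution of $\Sigma$ for some $m\le(1+L_1+\dots+L_k)^{O(1)}$.
\end{enumerate}
\end{prop}

The second version gives up the bound on $m$ in exchange for control of operator solutions. Let $\Lambda_1,\Lambda_2,\dots$ be pencils in $x$ with coefficients in $\Q(\ii)$. Call an operator tuple $X$ \df{admissible} if $\Lambda_l(X)\succeq0$ for all $l$.

\begin{prop}\label{prop:tree}
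Suppose every operator tuple that extends to a solution of some $\Sigma_k$ is admissible. There is a free system $\Sigma$ such that:
\begin{enumerate}[\rm(a)]
\item every matrix tuple that extends to a solution of $\Sigma$ lies in $\Gamma$;
\item if $X$ extends to a contractive solution of some $\Sigma_k$, then some $X^{(m)}$ extends to a contractive solution of $\Sigma$;
\item every operator tuple that extends to a solution of $\Sigma$ is admissible;
\item if $X$ is an admissible tuple of contractions, then $X\otimes I_{\ell^2}$ extends to a contractive solution, and for each $\delta>0$ some $X^{(m)}$ extends to a tuple of contractions satisfying the equations to within $\delta$ in norm.
\end{enumerate}
For fixed $g$ and $\tau$, one can arrange that $\Sigma$ depends on the data only through one real coefficient. If $\tau$ is empty and $(\Sigma_k)$ and $(\Lambda_l)$ are computable sequences, one can instead arrange that all coefficients lie in $\Q(\ii)$.
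\end{prop}

Both proofs run a computation along the branches of a tree.

\subsection{Step Maps}
For a tuple $Z$ of self-adjoint operators put $\|Z\|=\max\|Z_i\|$. A \df{step map} sends such tuples to tuples of the same length by a formula
\[
F(z)=P\big(z,|\ell_1(z)|,\dots,|\ell_r(z)|\big).
\]
Here $P$ is a tuple of symmetric free polynomials with coefficients in $\Q(\ii)$, and the $\ell_i$ are rational linear forms with $\|\ell_i(Z)\|\le\|Z\|$. We also require $\|F(Z)\|\le\frac12\|Z\|$ when $\|Z\|\le1$. Step maps may be used in free systems: replace $|\ell_i(z)|$ by $a_i^2$, where $a_i$ is a new self-adjoint variable with $a_i^4=\ell_i(z)^2$. If $\|Z\|\le1$, then $a_i$ is a contraction.

Write $\hat x=(x,w,v)$, with $w,v$ as in Lemma \ref{lem:two}.

\begin{lem}\label{lem:step}
Let $(f_k)$ and $(h_k)$ be sequences of symmetric polynomials in $\hat x$ over $\tau$. There are a step map $F$, a tuple $G(\hat x)$ of symmetric polynomials of degree at most one, numbers $\eps_0>\eps_1>\dots>0$ and integers $0<T_1<T_2<\cdots$ with the following properties. If $\hat X$ consists of contractions, then $\|G(\hat X)\|\le1$. For every $\hat X$, the first three coordinates of the iterate $Z^j=F^j(G(\hat X))$ are
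\[
\eps_j\big(f_k(\hat X),h_k(\hat X),I\big)\ \text{ if }j=T_k,\qquad \eps_j(0,I,I)\ \text{ if $j$ is none of the $T_k$}.
\]
One can arrange that $T_k=O\big(\sum_{l\le k}(1+|f_l|+|h_l|)\big)$ and that $F,G$ depend on the two sequences only through one constant term of $G$. If $\tau$ is empty and the sequences are computable, one can instead arrange that $G$ has coefficients in $\Q(\ii)$.
\end{lem}

\begin{proof}
Consider a machine with operator registers $M,A,B,O_1,O_2$, initially $0,0,0,0,I$. Its instructions are: set $M=I$; multiply $M$ on the right by a given letter; add $M$ to $A$; add $M$ to $B$; wait; print. Printing sets $(O_1,O_2)=(A,B)$ and clears $A$ and $B$. Every other instruction sets $(O_1,O_2)=(0,I)$. Spelling out the polynomials gives an infinite list of instructions whose $k$th print yields $(f_k(\hat X),h_k(\hat X))$.

The instructions are issued by a controller with finitely many states and two stacks, each holding an infinite sequence of bits. At each step, according to its state and the two top bits, it issues an instruction, changes state, and pushes, pops or leaves each stack. For the first arrangement, write the list on the first stack in a fixed-length binary code. The controller waits while it pops a codeword, and then issues that instruction. For the second arrangement, fill both stacks with zeros and use them as the two halves of the tape of a Turing machine that generates the list.

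Encode the state by its indicator vector, and a stack $(b_1,b_2,\dots)$ by $c=\sum2b_a3^{-a}$. Then
\[
b_1=\tfrac12\big(1+|3c-1|-|3c-2|\big).
\]
Popping is $c\mapsto3c-2b_1$, and pushing $b$ is $c\mapsto(c+2b)/3$. Let $z$ list these numbers, the elements of $\tau$, and the real and imaginary parts of $\hat X$ and of the registers. Multiply the update rule in each of the finitely many cases by the indicator of that case, and add. This expresses one step of the machine as $z\mapsto\Phi(z)$, where $\Phi$ is polynomial over $\Q(\ii)$ in $z$ and the absolute values of four rational affine forms.

Now add a coordinate $\eps$. Use it to homogenize the affine forms, and rescale them to meet the norm condition. Multiply the monomials of $\Phi$ by powers of $\eps$ so that all have the same degree $D\ge1$, counting an absolute value as degree one, and take symmetric parts. Call the result $\Phi^h$, and put $F(z,\eps)=\delta\,(\Phi^h(z,\eps),\eps^D)$. For small rational $\delta>0$ this is a step map. If $Z$ is a configuration of the machine and $\eps$ is a positive scalar, then
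\[
F(\eps Z,\eps)=\delta\eps^D(\Phi(Z),1).
\]
Let $G$ be $\eps_0$ times the pair (initial configuration, $1$), with $\eps_0>0$ small and rational. Put $\eps_{j+1}=\delta\eps_j^D$, and list $\operatorname{Re}O_1,\operatorname{Re}O_2,\eps$ first.
\end{proof}

\subsection{Trees}
Let $b\in\{1,2\}$. Take self-adjoint variables $z,e,a$ and variables $s_1,\dots,s_b$, and abbreviate $r=1-\sum s_is_i^*$. Consider the system
\begin{equation}\label{eq:tree}
\begin{gathered}
e^2=e,\qquad e\text{ and the }s_i\text{ commute with }\hat x,\hat x^*,\\
ze=G(\hat x)e,\qquad s_iz=F(z)s_i,\qquad z_1=a^2,\qquad z_2r=0.
\end{gathered}
\end{equation}

Its intended solutions come from forests in which each vertex has a height $j\ge0$, and each vertex of height $j>0$ has $b$ numbered children of height $j-1$. Given $\hat X$ on $H$, work on $H\otimes\ell^2(\text{vertices})$ with $\hat X\otimes I$. Let $z$ act as $Z^j$ at the vertices of height $j$. Let $e$ project onto the leaves, and let $s_i$ send each vertex to its $i$th child and each leaf to $0$. Then $r$ projects onto the vertices without a parent. All equations in \eqref{eq:tree} but the last two hold automatically. We call this the \df{model} of $\hat X$ on the forest.

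Now take an arbitrary solution of \eqref{eq:tree} on a space $H$, with $\hat x=\hat X$ and $z=Z$. Let $\mathcal A$ be the unital $C^*$-algebra generated by $\hat X$. It contains the coordinates of each $Z^j=F^j(G(\hat X))$, and $e,r,s_i$ lie in its commutant $\mathcal A'$. Let $H^\circ$ be the closed span of the $\mathcal A$-invariant subspaces on which some $h_k(\hat X)$ vanishes, and let $Q$ project onto its orthogonal complement. Since $H^\circ$ is invariant under $\mathcal A$ and $\mathcal A'$, the projection $Q$ commutes with both. Put
\[
H_0=eH,\qquad H_{j+1}=\overline{\textstyle\sum_is_i^*H_j}.
\]

\begin{lem}\label{lem:sound}
\mbox{}
\begin{enumerate}[\rm(1)]
\item Each $H_j$ is invariant under $\mathcal A$, and $Z=Z^j$ on $H_j$.
\item If $A\in\mathcal A$ and $AQH_{j+1}=0$, then $AQH_j=0$.
\item If $\dim H<\infty$, then $QH_j=0$ for all $j$.
\item If $\dim H<\infty$ and $Q=0$, then $\hat X$ is a direct sum of tuples each of which is a zero of some $h_k$.
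\end{enumerate}
\end{lem}

\begin{proof}
(1) Invariance is clear, and so is the case $j=0$. If $Z=Z^j$ on $H_j$, then $H_j$ reduces $Z$, and so $F(Z)=Z^{j+1}$ on $H_j$. For $\xi\in H_j$,
\[
Zs_i^*\xi=s_i^*F(Z)\xi=s_i^*Z^{j+1}\xi=Z^{j+1}s_i^*\xi .
\]

(2) For $\xi\in H_j$ we have $Z^j_2r\xi=rZ_2^j\xi=rZ_2\xi=0$. Since $Z_2^j$ is a positive multiple of $I$ or of some $h_k(\hat X)$, the invariant subspace $rH_j$ lies in $H^\circ$. Hence
\[
AQ\xi=AQr\xi+\sum_is_iAQs_i^*\xi=0.
\]

(3) By (1), $H_j$ lies in the $\eps_j$-eigenspace of $Z_3$. The $\eps_j$ are distinct, so $H_j=0$ for large $j$. Apply (2) with $A=I$.

(4) Decompose $H$ into irreducible invariant subspaces, and let $K$ be one of them. Some invariant subspace $K'$ on which some $h_k(\hat X)$ vanishes is not orthogonal to $K$. The orthogonal projection onto $K$ commutes with $\mathcal A$, so it maps $K'$ onto $K$. Hence $h_k(\hat X)$ vanishes on $K$.
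\end{proof}

\subsection{Proofs of Propositions \ref{prop:path} and \ref{prop:tree}}
In both proofs, $h_k$ is the polynomial that Lemma \ref{lem:two} attaches to $\Sigma_k$. By Lemmas \ref{lem:sound}(4) and \ref{lem:two}(1), assertion (a) follows once we know that $Q=0$ in every matrix solution.

\begin{proof}[Proof of Proposition \ref{prop:path}]
Take $f_k=0$ and $b=1$, and write $s=s_1$. Add to \eqref{eq:tree} a variable $c$ and the equations
\[
s^*s=1-e,\qquad c-s^*cs=1 .
\]
If $h_k(\hat X)=0$, the model on a path of height $T_k$ is a solution, with $c=j+1$ at height $j$. The bounds in Lemmas \ref{lem:two} and \ref{lem:step} give (b).

In a matrix solution let $K=(\sum_jH_j)^\perp$. Then $sK\subseteq K$, and $s$ is isometric on $K$ since $eK=0$. If $K\ne0$, then $s$ has a unit eigenvector $\xi$ with an eigenvalue of modulus one. This gives $1=\langle c\xi,\xi\rangle-\langle cs\xi,s\xi\rangle=0$. So $K=0$, and $Q=0$ by Lemma \ref{lem:sound}(3).
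\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
Clear denominators in the $\Lambda_l$. Let $(f_k)$ list all polynomials $f^*\Lambda_lf$, where $f$ is a column with entries in $\Z[\ii]\langle x\rangle$. Decomposing the space into cyclic subspaces shows that $X$ is admissible if and only if $f_k(X)\succeq0$ for all $k$. Take $b=2$. Add to \eqref{eq:tree} a variable $u$ commuting with $\hat x,\hat x^*$, and the equation
\begin{equation}\label{eq:full}
e+u^*eu=1 .
\end{equation}
In a model, \eqref{eq:full} holds if $u$ kills the leaves and maps the other vertices injectively to leaves. Such a map exists for every finite full binary tree. It also exists for the infinite forest with vertices $(j,l)$, $j,l\ge0$, in which the children of $(j+1,l)$ are $(j,2l)$ and $(j,2l+1)$.

If $X$ is admissible, then $z_1\succeq0$ in every model, so $z_1=a^2$ can be solved. If $\hat X$ consists of contractions, so does the model. For (b), apply Lemma \ref{lem:two}(2) and use the tree of height $T_k$. For (d), take $\hat X=(X,0,0)$. The infinite forest has $r=0$ and gives a solution. The tree of height $T$ satisfies every equation except $z_2r=0$, and $\|z_2r\|\le\|Z^T\|\le2^{-T}$.

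In any solution, \eqref{eq:full} gives $AQ=AQe+u^*AQeu$ for $A\in\mathcal A$. With Lemma \ref{lem:sound}(2), this shows that
\begin{equation}\label{eq:spread}
AQH_j=0\text{ for some }j\quad\Longrightarrow\quad AQ=0 .
\end{equation}
In finite dimensions, \eqref{eq:spread} and Lemma \ref{lem:sound}(3) give $Q=0$, proving (a). For (c), let $A$ be the negative part of $f_k(X)$. Since $Z_1\succeq0$, Lemma \ref{lem:sound}(1) gives $AH_{T_k}=0$, and so $AQ=0$ by \eqref{eq:spread}. By hypothesis, $A$ vanishes on each of the subspaces spanning $H^\circ$. Thus $A=0$. The statements about coefficients come from Lemma \ref{lem:step}.
\end{proof}

\section{Matrix and Operator Convex Hulls}\label{sec:hull}

\subsection{Existence of Lifts}

\begin{thm}\label{thm:exist}
A divisible free set has a lift if and only if it is countably semialgebraic.
\end{thm}

\begin{proof}
If $\cD_p$ is a lift of $\Gamma$, divisibility gives $\Gamma(n)=\bigcup_m\{X:X^{(m)}\in\proj\cD_p\}$. By Tarski's theorem these sets are semialgebraic over the real and imaginary parts of the coefficients of $p$. Conversely, write $\Gamma$ as the union of a sequence of pieces, and apply Lemma \ref{lem:piece} and Proposition \ref{prop:path}.
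\end{proof}

\subsection{The Two Hulls}

\begin{thm}\label{thm:hull}
Let $\cC\subseteq\cK$ be matrix convex sets.
\begin{enumerate}[\rm(1)]
\item There is a $p$ with $\cC=\proj\mco\cD_p$ if and only if $\cC$ is countably semialgebraic.
\item There is an archimedean $p$ with
\[
\cC=\proj\mco\cD_p\quad\text{and}\quad\cK=\proj\oco\cD_p
\]
if and only if $\cC$ is countably semialgebraic and $\cK$ is compact.
\item In {\rm(2)}, $p$ can be chosen with coefficients in $\Q(\ii)$ if and only if, in addition, $\cC$ is the union of a computable sequence of semialgebraic sets over $\Q$, and $\cK=\bigcap_l\cD_{\Lambda_l}$ for a computable sequence of pencils with coefficients in $\Q(\ii)$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with necessity. Level $n$ of $\proj\mco\cD_p$ is the union over $m$ of the sets
\[
\{V^*XV:(X,Y)\in\cD_p(m),\ V^*V=I_n\}.
\]
These are semialgebraic over the coefficients of $p$, and can be computed when those lie in $\Q(\ii)$. Compactness of $\cK$ follows from (F2). By (F1) and (F3), $\cK$ is cut out by the pencils in $x$ with coefficients in $\Q(\ii)$ that lie in the quadratic module of $p$. If $p$ has coefficients in $\Q(\ii)$, these pencils can be listed, because Tarski's algorithm decides whether there is a certificate with given degrees and a given number of terms.

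For sufficiency, note that if $\cD_p$ is a lift of $\cC$, then $\proj\mco\cD_p=\cC$. So (1) follows from Theorem \ref{thm:exist}. For (2), rescale by a rational factor so that $\cK$ consists of tuples of contractions. By (F1), $\cK=\bigcap\cD_{\Lambda_l}$ for a sequence of pencils with coefficients in $\Q(\ii)$. Write $\cC$ as a union of pieces, and let $\Sigma_k$ be the systems from Lemma \ref{lem:piece}. Since $\cC\subseteq\cK$, Proposition \ref{prop:tree} applies with $\Gamma=\cC$. Write the resulting system in self-adjoint variables, and put
\[
p=\Big(-\sum q^*q\Big)\oplus\bigoplus_y(1-y^2),
\]
where $y$ runs through all variables, including $x$. This polynomial is archimedean. Properties (a) and (b) show that $\cD_p$ is a lift of $\cC$. Property (c) gives $\proj\oco\cD_p\subseteq\cK$, and (d) gives the reverse inclusion. Under the hypotheses of (3), the pieces and the systems $\Sigma_k$ can be computed, so the last assertion of Proposition \ref{prop:tree} applies.
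\end{proof}

\begin{rem}
By Lemma \ref{lem:two}, four self-adjoint variables besides $x$ suffice in Theorem \ref{thm:hull}. If $\cC$ contains all tuples of norm at most $\delta>0$, one more variable $\lambda$ achieves the common normalization $p(0)\succ0$ in (2). Put $\rho=1-\lambda$, take $M$ large, and use the inequalities
\[
\lambda^2\preceq1,\quad y^2\preceq1,\quad y\rho^2y\preceq\rho^2,\quad\rho y^2\rho\preceq\delta^2\rho^2,\quad q^*q\preceq M\rho^2 .
\]
These are strict at $0$, and the old solutions satisfy them with $\lambda=1$. In any solution $\ker\rho$ is reducing. The old equations hold on it, and each $y$ has norm at most $\delta$ on its complement. So the projected hulls are unchanged.
\end{rem}

\subsection{Convex Projections on Hilbert Space}
In infinite dimensions multiplicity costs nothing. Let $H=\ell^2$. A set $\Gamma$ of self-adjoint $g$-tuples on $H$ is \df{operator convex} if $V^*(X\oplus X')V\in\Gamma$ for all $X,X'\in\Gamma$ and all isometries $V:H\to H\oplus H$.

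\begin{cor}
An operator convex set $\Gamma$ equals $\proj\cD_p^\infty(H)$ for some archimedean $p$ if and only if it is compact in the weak operator topology.
\end{cor}

\begin{proof}
Suppose $\Gamma=\proj\cD_p^\infty(H)$, and let $\mathcal B$ be the universal $C^*$-algebra of the inequality $p\succeq0$. By Stinespring's theorem and convexity, $\Gamma$ is the set of tuples $\varphi(x)$ with $\varphi:\mathcal B\to B(H)$ unital and completely positive. This set is weakly compact.

Conversely, let $\Gamma$ be weakly compact, hence bounded; we may assume that it consists of contractions. Let $\cK$ be the closure of the set of its finite-dimensional compressions, and choose pencils $\Lambda_l$ cutting out $\cK$ as in (F1). Elements of $\Gamma$ are admissible. If $X$ on $H$ is admissible, its compression to the first $n$ coordinates lies in $\cK$. By unitary invariance, it is within $1/n$ of the same compression of an element of $\Gamma$. So $X$ is a weak limit of elements of $\Gamma$, and $X\in\Gamma$. By Proposition \ref{prop:tree}(c),(d), with each $\Sigma_k$ the equation $1=0$, the set $\Gamma$ consists of the tuples $X=V^*X'V$, where $V^*V=I$ and $(X',Y)$ is a contractive solution of $\Sigma$ on $H$. These conditions, with norm bounds on all variables, define $p$.
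\end{proof}

\section{The Multiplicity of a Lift}\label{sec:mult}

\subsection{Main Result}
A \df{scalar system over $\tau$} is a finite list of equations in real unknowns, each of one of the forms
\[
\xi=c\quad(c\in\tau\cup\{0,1\}),\qquad\xi+\xi'=\xi'',\qquad AB=C .
\]
Here $A,B,C$ are $\kappa\times\kappa$ arrays of unknowns. Repetitions are allowed, and $\kappa\ge1$ may vary from one equation to the next. The \df{size} of the system is the number of unknowns plus the number of their occurrences. It \df{describes} the projection of its solution set onto a designated list of unknowns. For a free set $\Gamma$ put
\[
\Gamma[n]=\{(I_l\oplus0_{n-l},\,X\oplus0_{n-l}):1\le l\le n,\ X\in\Gamma(l)\}\subseteq\bS_n^{g+1}.
\]
In a description of $\Gamma[n]$, the designated unknowns are the real and imaginary parts of all entries. Its size is therefore at least $2n^2$.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a divisible free set, and let $\mu$ and $s$ be nondecreasing functions.
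\begin{enumerate}[\rm(1)]
\item If $\Gamma$ has a lift of multiplicity $\mu(n)$, then the sets $\Gamma[n]$ have descriptions of size $O(n^2\mu(n)^2)$ over one set $\tau$.
\item If the sets $\Gamma[n]$ have descriptions of size at most $s(n)$ over one set $\tau$, then $\Gamma$ has a lift of multiplicity
\[
\frac{\sqrt{s(2n)}}{n}\;2^{O(\sqrt{\log s(2n)})}.
\]
\end{enumerate}
In particular, for $\alpha\ge0$, a lift of multiplicity $n^{\alpha+o(1)}$ exists if and only if there are descriptions of size at most $n^{2+2\alpha+o(1)}$ over one set $\tau$.
\end{thm}

Recall that $\NP$ is nondeterministic polynomial time for machines that do exact arithmetic and comparisons on real numbers and have finitely many real constants \cite{BSS}.

\begin{cor}
A divisible free set has a lift of polynomial multiplicity if and only if it belongs to $\NP$.
\end{cor}

\begin{proof}
Given such a lift, guess $m$, $Y$ and $R$, and check that $p(X^{(m)},Y)=R^*R$. Conversely, the completeness theorem of \cite{BSS} is proved by showing that a set in $\NP$ is described, for each input length, by a scalar system of polynomial size over the constants of the machine, with all $\kappa=1$. Apply this to $\bigcup_n\Gamma[n]$ and use Theorem \ref{thm:main}(2).
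\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $\cD_p$ be the lift. A matrix $P$ has the form $I_l\oplus0$ with $l\ge1$ exactly when it is diagonal with entries satisfying $\pi_1=1$ and $\pi_{a+1}=\pi_{a+1}^2=\pi_a\pi_{a+1}$. Take unknown matrices $P$ and $P'$ of this form, of sizes $n$ and $\lfloor\mu(n)\rfloor$, and put $\Pi=P\otimes P'$. For unknown self-adjoint tuples $X,Y$ and an unknown matrix $R$, impose
\[
X=PXP,\qquad Y=\Pi Y\Pi,\qquad(I\otimes\Pi)\,p(X\otimes P',Y)\,(I\otimes\Pi)=R^*R .
\]
The range of $\Pi$ reduces $(X\otimes P',Y)$, so the last equation says that the restriction lies in $\cD_p$. By divisibility, the projection onto $(P,X)$ is $\Gamma[n]$. We have used $O(n^2\mu(n)^2)$ scalar operations and a bounded number of products of matrices of size $O(n\mu(n))$.
\end{proof}

For (2) we store the unknowns of a scalar system of size about $N^2$ as the entries of one $N\times N$ matrix, and check all of its equations with $N^{o(1)}$ free equations. There are three difficulties. The entries need not be scalars in an arbitrary solution; we must perform $N^2$ independent multiplications; and the system itself takes about $N^2$ symbols to write down. The next three subsections deal with them in turn.

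\subsection{Forcing Commutativity}
There is no room for one commutator for each pair of unknowns. The following case of Goff's theorem \cite{Gof} needs only linearly many relations.

\begin{lem}\label{lem:comm}
Let $\xi_1,\dots,\xi_s$ be self-adjoint matrices and $A(t)=\sum\xi_at^a$. If $AA'=A'A$ as polynomials in $t$, then the $\xi_a$ commute.
\end{lem}

\begin{proof}
On a real interval where the number of distinct eigenvalues is maximal, $A=\sum\lambda_iP_i$ with smooth distinct eigenvalues $\lambda_i$ and smooth spectral projections $P_i$. Differentiate $AP_i=\lambda_iP_i$ and multiply on the left by $P_j$, $j\ne i$. This gives $(\lambda_i-\lambda_j)P_jP_i'=P_jA'P_i=0$. Hence $P_i'=P_iP_i'$, and $P_i'=P_i'P_i$ by taking adjoints. Differentiating $P_i^2=P_i$ now gives $P_i'=0$. So the values of $A$ on the interval commute, and they span the $\xi_a$.
\end{proof}

The equations of a scalar system make sense when the unknowns are $d\times d$ matrices and each constant $c$ is read as $cI_d$.

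\begin{lem}\label{lem:enlarge}
A scalar system of size $s\ge2$ can be enlarged to one of size $O(s\log^2s)$ so that every real solution extends, and so that the original unknowns commute in every matrix solution in which they are self-adjoint.
\end{lem}

\begin{proof}
Form $A(t)$ from the original unknowns. Each coefficient of $A'$ is obtained by $O(\log s)$ additions. By a theorem of Cantor and Kaltofen \cite{CK}, one program with $O(s\log s\log\log s)$ additions, subtractions and multiplications computes the product of two polynomials of degree at most $s$ over every ring, commutative or not. Name the intermediate results in computing $AA'$ and $A'A$, and equate the outputs.
\end{proof}

\subsection{Arrays}
Fix $\nu\ge1$ and put $N=2^\nu$. A \df{frame} consists of variables $e,\sigma_1,\dots,\sigma_\nu$ subject to
\[
e=e^*=e^2,\qquad\sigma_a^2=0,\qquad\sigma_a\sigma_a^*+\sigma_a^*\sigma_a=e,\qquad[\sigma_a,\sigma_b]=[\sigma_a,\sigma_b^*]=0\quad(a\ne b).
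\]
In a matrix solution the range of $e$ is $(\C^2)^{\otimes\nu}\otimes\C^d$ for some $d\ge0$, and $\sigma_a$ is the matrix unit $E_{01}$ of the $a$th factor. An \df{array} is a variable $U$ subject to $U=eUe$. Its value is an $N\times N$ matrix with entries in $M_d(\C)$. Rows and columns are numbered from $0$, and positions are identified with strings of $2\nu$ bits. Each matrix unit $E_{ab}$ of $M_N(\C)$ is a word of length $O(\nu)$ in the frame. The shift $J=\sum E_{a+1,a}$ is binary incrementation, and is a sum of $\nu$ words of length $O(\nu)$.

Call a condition on arrays \df{short} if it is expressed, with the help of further arrays, by a free system of length $2^{O(\sqrt\nu)}$ that does not depend on $d$. For $\kappa$ dividing $N$, let $U\circ_\kappa V$ be obtained by cutting $U$ and $V$ into $\kappa\times\kappa$ blocks and multiplying corresponding blocks. Thus $\circ=\circ_1$ is the entrywise product.

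\begin{lem}\label{lem:had}
The following conditions are short: all entries of $U$ are self-adjoint; $U\circ_\kappa V=W$.
\end{lem}

\begin{proof}
The first condition says that $U^*$ is the transpose of $U$. The transpose is obtained by applying $U\mapsto\sum_{a,b\in\{0,1\}}E_{ab}UE_{ab}$ in each of the $\nu$ factors in turn.

For the second it suffices to treat $\kappa=1$, since the last $\log_2\kappa$ factors can be absorbed into $\C^d$. We use a form of Strassen's degeneration \cite{Str}. Let $t$ be an indeterminate and $\eta\in\{0,1\}$. Define linear maps on $q\times q$ matrices by
\[
\Phi(U)_{il}=t^{(i+l)^2}U_{il},\qquad
\Psi_\eta(V)_{lk}=t^{-2l(k+\eta q)}V_{k+\eta q-l,\,l},\qquad
\Omega_\eta(W)_{ij}=t^{j^2-i^2}W_{i,\,i+j-\eta q},
\]
where an entry with an index outside $\{0,\dots,q-1\}$ is zero. For each $(i,j)$, exactly one $\eta$ puts $i+j-\eta q$ in this range. Hence
\begin{equation}\label{eq:strassen}
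\sum_\eta\Omega_\eta\big(\Phi(U)\Psi_\eta(V)\big)_{ij}=\sum_lt^{(j-l)^2}\,U_{il}V_{i+j-l,\,l}.
\end{equation}
This is a polynomial in $t$ with constant term $U_{ij}V_{ij}$.

Group the $\nu$ factors into $D\le\lceil\sqrt\nu\rceil$ groups, each of dimension at most $q=2^{\lceil\sqrt\nu\rceil}$. For $\eta\in\{0,1\}^D$, let $\Phi,\Psi_\eta,\Omega_\eta$ now denote the tensor products of the maps above, one for each group. On elementary tensors, $\sum_\eta\Omega_\eta(\Phi(U)\Psi_\eta(V))$ is a tensor product of expressions \eqref{eq:strassen} and of the product of the two factors in $M_d(\C)$. By bilinearity, its constant term is $U\circ V$ for all arrays $U,V$.

It remains to count. The map for one group is a sum of at most $q^2$ terms $U\mapsto t^cEUE'$, where $|c|\le4q^2$ and $E,E'$ are matrix units of that group. Apply these maps one group at a time, and store each Laurent polynomial as the list of its $O(Dq^2)$ coefficient arrays. The whole computation takes $2^D(Dq)^{O(1)}=2^{O(\sqrt\nu)}$ sums and products of arrays. Name each intermediate result by a new array.
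\end{proof}

\subsection{Wiring}
A \df{bit array} is an array with entries in $\{0,I_d\}$.

\begin{lem}\label{lem:route}
Let $\pi$ be any map from the set of positions to itself. There are $O(\nu)$ bit arrays such that, when these are supplied as arguments, the condition that $V_a=U_{\pi(a)}$ for all positions $a$ is short.
\end{lem}

\begin{proof}
Suppose first that $\pi$ is a permutation that changes at most the $i$th bit. Let $\widetilde U$ be $U$ with that bit flipped in every position. It is obtained by multiplying $U$ on one side by some $\sigma_j+\sigma_j^*$. The condition is $V=U+B\circ(\widetilde U-U)$, where the bit array $B$ marks the positions that $\pi$ moves. By Bene\v s' theorem \cite{Ben}, every permutation of $\{0,1\}^{2\nu}$ is a composite of $4\nu-1$ permutations of this kind. This settles the case of permutations.

In general, choose a permutation $\pi_1$ whose cycles are the nonempty fibers of $\pi$. Let $B$ mark one position in each of these fibers, and let $\pi_2$ be a permutation that agrees with $\pi$ at the marked positions. The condition is that $V_a=V_{\pi_1(a)}$ and $B_a(V_a-U_{\pi_2(a)})=0$ for all $a$.
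\end{proof}

The bit arrays are read, all at once, from the digits of a single real number.

\begin{lem}\label{lem:read}
Let $\vartheta=\sum_{a\ge1}2b_a3^{-a}$ with $b_a\in\{0,1\}$. The condition that arrays $B^1,\dots,B^R$, read row by row, have the entries $b_1I_d,\dots,b_{RN^2}I_d$ is expressed by a system over $\{\vartheta\}$ of length $R\,2^{O(\sqrt\nu)}$.
\end{lem}

\begin{proof}
Take further arrays $T^1,\dots,T^{R+1}$ and $W^1,\dots,W^R$, and require all arrays to have self-adjoint entries. Put $S^r=3T^r-2B^r$. Impose $E_{00}T^1E_{00}=\vartheta E_{00}$ and, for $r\le R$,
\begin{gather*}
B^r\circ B^r=B^r,\qquad S^r-S^r\circ S^r=W^r\circ W^r,\\
S^r=T^rJ+J^*T^rE_{0,N-1}+E_{N-1,0}T^{r+1}E_{0,N-1}.
\end{gather*}
Let $\beta_a$ and $t_a$ be the entries of the $B^r$ and the $T^r$ in reading order. The equations say that $t_1=\vartheta I_d$, that $\beta_a$ is a projection, and that $t_{a+1}=3t_a-2\beta_a$ lies between $0$ and $I_d$. Suppose $t_a$ is the scalar $\sum_{l\ge1}2b_{a+l-1}3^{-l}$. Then $3t_a\in[2b_a,2b_a+1]$, so $b_a$ is the only possible eigenvalue of $\beta_a$, and $t_{a+1}$ is the next such scalar. By induction $\beta_a=b_aI_d$ for all $a\le RN^2$. These values do give a solution.
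\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(2)}
Fix $k\ge1$ and put $s_k=s(2^k)$. Enlarge the description of $\Gamma[2^k]$ by Lemma \ref{lem:enlarge}. At the cost of a constant factor in size, we may assume that each constant occurs in exactly one equation, and, by padding with the unknown that equals $0$, that every $\kappa$ is a power of two. The resulting system has size at most $Cs_k\log^2s_k$, where $C$ is a large constant. Let $N_k=2^{\nu_k}$ be the least power of two whose square exceeds this bound. Then $\nu_k\ge k$, and $\nu_k$ is nondecreasing.

We build a free system $\Sigma_k$. It has a frame with $\nu=\nu_k$ and an array $U$, whose entries represent the unknowns. By Lemma \ref{lem:route} we can form arrays that hold prescribed unknowns in prescribed positions, and the unknown that equals $0$ elsewhere. Impose the following conditions.
\begin{enumerate}[(i)]
\item For each constant $c$, the equation $E_{0a}UE_{b0}=cE_{00}$, where $(a,b)$ is the position of its unknown.
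\item One equation $V+V'=V''$, whose entries are all the additive equations.
\item For each $\kappa$, one equation $V\circ_\kappa V'=V''$, whose blocks are all the $\kappa\times\kappa$ product equations. They fit by the choice of $N_k$.
\item An array holding the original unknowns has self-adjoint entries.
\end{enumerate}
Next, form arrays $P,X_1',\dots,X_g'$ by placing the real and imaginary parts given by the designated unknowns in the upper left $2^k\times2^k$ corner. Put $r=\nu_k-k+1$. Take variables $Q_a$ and $v_a$, which are not required to be arrays, and impose
\begin{equation}\label{eq:double}
x_iP=X_i',\quad Q_0=P,\quad Q_r=1,\quad[v_a,x_i]=0,\quad v_a^*v_a=Q_a,\quad Q_{a+1}=Q_a+v_av_a^*
\end{equation}
for $0\le a<r$ and $1\le i\le g$.

So far Lemma \ref{lem:route} has been used $O(\nu_k)$ times, so we need $\rho_k=O(\nu_k^2)$ bit arrays. We store them in one sequence of digits that serves for all $k$. Put $R_k=\rho_1+\dots+\rho_k$. Suppose the first $R_{k-1}N_{k-1}^2$ digits have been chosen (none if $k=1$). Pad with zeros to length $R_{k-1}N_k^2$, and append the bit arrays for $k$. This defines one number $\vartheta$. Complete $\Sigma_k$ by adding the system of Lemma \ref{lem:read} with $R=R_k=O(\nu_k^3)$. Then $\Sigma_k$ is a system over $\tau\cup\{\vartheta\}$ of length $2^{O(\sqrt{\nu_k})}$.

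\emph{Every matrix solution of $\Sigma_k$ has $X\in\Gamma$.} The bit arrays are correct by Lemma \ref{lem:read}. So the entries of $U$ solve the enlarged system in $M_d(\C)$, and the original unknowns are self-adjoint. By Lemma \ref{lem:enlarge} they can be diagonalized simultaneously. Hence $(P,X')$ is a direct sum of zeros and of $d$ elements of $\Gamma[2^k]$. In particular $P$ is a projection. Since $X_iP=X_i'$ is self-adjoint, $P$ commutes with $X$, and the restriction of $X$ to the range of $P$ is a direct sum of elements of $\Gamma$.

By \eqref{eq:double}, $Q_0\preceq Q_1\preceq\dots\preceq Q_r=I$. If $Q_a$ is a projection, so is $v_av_a^*$. The two are orthogonal because their sum is at most $I$. Thus $Q_{a+1}$ is a projection, and $X$ on its range is unitarily equivalent to two copies of $X$ on the range of $Q_a$. It follows that $X$ is equivalent to a direct sum of elements of $\Gamma$.

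\emph{If $X\in\Gamma(n)$ and $2^{k-1}\le n\le2^k$, then $X^{(2^r)}$ extends to a solution.} The space has dimension $2^rn\ge N_k$. Choose a frame with $d=1$ whose first $n$ basis vectors are those of the first copy of $\C^n$. Fill $U$ with a real solution of the enlarged system lying over $(I_n\oplus0,X\oplus0)$. Let $v_a$ move the first $2^a$ copies of $\C^n$ onto the next $2^a$. All equations can then be satisfied.

Finally, apply Proposition \ref{prop:path} to the systems $\Sigma_k$. Their first $k$ lengths add up to $2^{O(\sqrt{\nu_k})}$, and $2^r\le2N_k/n$. We obtain a lift of $\Gamma$ of multiplicity $n^{-1}N_k2^{O(\sqrt{\nu_k})}$. Since $N_k=O(\sqrt{s_k}\log s_k)$ and $s_k\le s(2n)$, this is the stated bound.\qed

\section{Examples}\label{sec:ex}

\subsection{A Set of Multiplicity $\sqrt n$}
Let $J_l$ be the $l\times l$ nilpotent shift. Let $\Gamma$ be the free set generated by the triples
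\[
\big(\operatorname{diag}(1,\dots,l),\ J_l+J_l^*,\ cI_l\big),\qquad l\text{ a power of two},\quad c\in\Z,\quad0\le c<2^{l^3}.
\]
They are irreducible, so $\Gamma$ is divisible. To describe $\Gamma[n]$, form a direct sum $Z$ of $\lfloor n/l\rfloor$ triples of each size $l\le n$. Give each triple $l^3$ unknown bits for $c$, and one more bit that says whether it is used. Let $\Pi$ project onto the used summands, and impose $V^*V=P$, $VV^*=\Pi$ and $X=V^*ZV$, with $P$ as in the proof of Theorem \ref{thm:main}(1). This description has size $O(n^3)$, so $\Gamma$ has a lift of multiplicity $n^{1/2+o(1)}$.

The exponent is exact. For any lift, $\cD_p(nm)$ is an image of the real variety $p=R^*R$, so it has at most $2^{O(n^2m^2)}$ connected components \cite{Mil}. Each level of $\Gamma$ is a finite union of unitary orbits, so inequivalent tuples come from different components. When $n$ is a power of two, it follows that $2^{n^3}\le\mu(n)2^{O(n^2\mu(n)^2)}$. Hence $\mu(n)$ is at least a constant times $\sqrt n$.

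\subsection{Values of Free Optimization Problems}
Let $(\alpha_k)$ be a nondecreasing and $(\beta_k)$ a nonincreasing computable sequence of rationals, with limits $\alpha\le\beta$. Apply Theorem \ref{thm:hull}(3), with $g=1$, to
\[
\cC=\bigcup_k\{X:\alpha_1\preceq X\preceq\alpha_k\},\qquad\cK=\bigcap_k\{X:\alpha_1\preceq X\preceq\beta_k\}.
\]
It gives an archimedean $p$ with coefficients in $\Q(\ii)$ for which the top of the spectrum of $X$ has supremum $\alpha$ on $\cD_p$ and $\beta$ on $\cD_p^\infty$. The optimal values of the relaxations in \cite{HKM} can be computed by Tarski's algorithm. So if $\beta$ is not a computable number, then for this one polynomial they converge at no computable rate.

\subsection{Quantum Correlations}
A \df{symmetry} is a self-adjoint unitary. Let $C_{qc}(m)$ be the set of matrices
\[
c=\big(\langle A_iB_j\psi,\psi\rangle\big)_{0\le i,j\le m},
\]
where $\psi$ is a unit vector, $A_0=B_0=I$, and the $A_i,B_j$ are symmetries with $A_iB_j=B_jA_i$. These are the quantum correlations of two parties with $m$ binary measurements each. This set is compact and convex. Let $C_{qa}(m)\subseteq C_{qc}(m)$ be the closure of the set of correlations that arise in finite dimensions.

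Tsirelson \cite{Tsi} asked whether such sets are described by polynomial or analytic inequalities. Fu, Miller and Slofstra \cite{FMS} proved that membership is undecidable in a fixed scenario, and Gao, Ji and Liu \cite{GJL} proved that semialgebraicity fails with four binary measurements. We show that the faces have no regularity at all. The use of synchronous correlations to impose linear relations follows \cite{PSSTW,DPP}.

\begin{thm}
For each $g$ there are an integer $m$ and a linear map $\lambda$ with the following property. For every nonempty compact convex set $E\subseteq[-1,1]^g$ there is a linear functional $\beta$, nonnegative on $C_{qc}(m)$, such that
\[
\lambda\big(C_{qa}(m)\cap\ker\beta\big)=\lambda\big(C_{qc}(m)\cap\ker\beta\big)=E .
\]
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:tree}, with rational affine forms $\Lambda_l$ cutting out $E$ and with each $\Sigma_k$ the equation $1=0$. Only one coefficient of $\Sigma$ depends on $E$. Write $\Sigma$ in self-adjoint variables $y_j$, the first $g$ of which are $x$. Substitute
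\[
y_j=\tfrac14\big(\sigma(a_j+a_j')+(a_j+a_j')\sigma\big),
\]
where $\sigma,a_j,a_j'$ are symmetries, which we call basic. If $Y$ is a tuple of self-adjoint contractions, then $Y^{(2)}$ has this form: take
\[
\sigma=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad a_j,a_j'=\begin{pmatrix}Y_j&\pm(I-Y_j^2)^{1/2}\\\pm(I-Y_j^2)^{1/2}&-Y_j\end{pmatrix}.
\]
The equations of $\Sigma$ become relations $\sum_w(\gamma_w+\ii\gamma_w')w=0$, with real $\gamma_w,\gamma'_w$, among words $w$ in the basic symmetries.

\emph{Step 1: affine relations.} With the help of further symmetries, the following conditions are expressed by real affine relations.
\begin{itemize}
\item An affine combination is a symmetry, or a projection: equate it to $b$, or to $(1+b)/2$, for a new symmetry $b$.
\item Symmetries $a,b$ anticommute exactly when $(3a+4b)/5$ is a symmetry.
\item They commute and $c=ab$ exactly when the four elements $(1+\eps a+\eps'b+\eps\eps'c)/4$, with $\eps,\eps'=\pm1$, are projections. Indeed, projections with sum $1$ are orthogonal.
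\item Let $\rho,\rho'$ be anticommuting symmetries that commute with symmetries $a,c,d$. Then $c=dad$ exactly when $\frac12(a+c+\rho a-\rho c)$ commutes with $\rho'd$.
\end{itemize}
Take pairwise anticommuting symmetries $\kappa_1,\kappa_2,\kappa_3$ that commute with the basic ones. For a unitary $w$ write $\widehat w=\left(\begin{smallmatrix}0&w\\w^*&0\end{smallmatrix}\right)$. The space splits as $\C^2\otimes H$, with $\kappa_3=\operatorname{diag}(1,-1)$, $\kappa_1=\widehat1$ and $\kappa_2=\widehat{\ii\eta}$. Here the basic symmetries act on $H$, and $\eta$ is a symmetry on $H$ that commutes with them. For a basic symmetry $a$,
\[
\widehat{aw}=d\,\widehat w\,d,\qquad\text{where }d=\operatorname{diag}(a,1)=\tfrac12(a+\kappa_3a+1-\kappa_3).
\]
So affine relations define $\widehat w$ and $\widehat{\ii\eta w}$ for each word that occurs. For each equation of $\Sigma$ impose
\begin{equation}\label{eq:aff}
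\sum_w\big(\gamma_w\widehat w+\gamma_w'\widehat{\ii\eta w}\big)=0 .
\end{equation}
We now have $m$ symmetries, with $m$ independent of $E$, and finitely many relations $u(A)=\sum_{i=0}^mu_iA_i=0$. In any solution, the $y_j$ solve $\Sigma$ where $\eta=1$, and their complex conjugates solve $\Sigma$ where $\eta=-1$. The $\Lambda_l$ are real, so Proposition \ref{prop:tree}(c) gives $\Lambda_l(X)\succeq0$ for all $l$.

\emph{Step 2: the face.} Index the rows and columns of $c$ by the symmetries, and put
\[
\Delta=\sum_i(c_{00}-c_{ii}),\qquad\beta=\Delta+\sum_u\Big(\sum_{i,j}u_iu_jc_{ij}+|u|^2\Delta\Big),\qquad\lambda_j=\tfrac12(c_{\sigma,a_j}+c_{\sigma,a_j'}).
\]
On $C_{qc}(m)$ we have $2\Delta=\sum\|(A_i-B_i)\psi\|^2$, and so $\|(u(A)-u(B))\psi\|^2\le2|u|^2\Delta$. Expanding the left side gives
\[
\beta\ge\Delta+\tfrac12\sum_u\|u(A)\psi\|^2\ge0 .
\]
If $\beta(c)=0$, then $A_i\psi=B_i\psi$ and $u(A)\psi=0$. The cyclic subspace of $\psi$ for $A$ is then spanned by words in $B$ applied to $\psi$, so each $u(A)$ vanishes on it. Step 1 applies on this subspace, and $\lambda(c)=(\langle X_j\psi,\psi\rangle)_{j\le g}\in E$.

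Conversely, let $\xi\in E$. By Proposition \ref{prop:tree}(d) there are matrix symmetries $A_i$, with $X=\xi I$, that satisfy \eqref{eq:aff} with arbitrarily small error and all the other relations exactly. The symmetries $A_i\otimes I$ and $I\otimes A_j^{\mathsf T}$, with a maximally entangled vector, give the correlation $c_{ij}=\operatorname{tr}(A_iA_j)$, the trace being normalized. It has $\lambda(c)=\xi$, and $\beta(c)=\sum_u\operatorname{tr}(u(A)^2)$ is arbitrarily small. A limit point lies in $C_{qa}(m)\cap\ker\beta$ and maps to $\xi$.
\end{proof}

\end{document}
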